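\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\xx}{\mathrm{x}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\logg}{\operatorname{\underline{log}}}
\newcommand{\tr}{\operatorname{tr}}
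\newcommand{\psd}{\preccurlyeq}

\title{A short proof of the Bernstein-type and Bennett-type\\
inequalities for unbounded matrix martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Kroshnin--Suvorikova inequalities for Hermitian
supermartingales whose differences have bounded one-sided conditional
$\psi_\alpha$-Orlicz (quasi-)norms. It covers every $\alpha>0$ and gives the
stated constants. The argument rests on one crude bound for the
moment-generating function. The Bennett-type inequality follows from this bound
by substitution. The Bernstein-type inequality, with its sharp leading term,
follows by interpolating between this bound and the variance.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bernstein's and Bennett's inequalities control a sum of random terms through its
variance and the size of a single term. In many applications the terms are
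matrices, depend on the past, and are unbounded. Kroshnin and Suvorikova
\cite{KS} stated explicit inequalities that allow all three features at once.
The purpose of this note is to simplify the proof of their main theorem.

\subsection{Related works}

We recall the relevant results in historical order. The two propositions below
serve as background and are not used in the proof.

\paragraph{Scalar case.}
The inequalities for independent bounded variables are due to Sergei Bernstein
\cite{Bernstein} and George Bennett \cite{Bennett}. David Freedman
\cite{Freedman} extended them to martingales in 1975. For tails of order
$e^{-t^\alpha}$ with $\alpha<1$, the usual device is truncation; see
\cite{Adamczak} for empirical processes and \cite{Fan} for martingales.

\paragraph{Matrix case.}
Roberto Oliveira \cite{Oliveira} carried Freedman's argument over to matrices.
Joel Tropp then obtained sharp constants from Lieb's concavity theorem.

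\begin{proposition}[Theorem 3.1 in \cite{Tropp}]
Let $\X_i$ be $d\times d$ Hermitian martingale differences with
$\lmax(\X_i)\le K$ and $\lmax(\sum_i\E[\X_i^2|\F_{i-1}])\le\sigma^2$ a.s. Put
$h(u)=(1+u)\ln(1+u)-u$. Then, for $t\ge0$,
\[
\P\Bigl(\max_k\lmax\Bigl(\sum_{i\le k}\X_i\Bigr)\ge t\Bigr)
\le d\exp\Bigl\{-\frac{\sigma^2}{K^2}\,h\Bigl(\frac{Kt}{\sigma^2}\Bigr)\Bigr\}.
\]
\end{proposition}

For independent matrices, Vladimir Koltchinskii replaced boundedness by an Orlicz
condition, at the cost of a logarithmic factor.

\begin{proposition}[Proposition 2 in \cite{Koltchinskii}]
Let $\alpha\ge1$. There is $C>0$ with the following property. If
$\X_1,\dots,\X_n$ are i.i.d.\ centered $d\times d$ Hermitian matrices,
$v^2=\|\E\X_1^2\|>0$ and $K=\bigl\|\|\X_1\|\bigr\|_{\psi_\alpha}<\infty$, then
with probability at least $1-2de^{-\xx}$
\[
\Bigl\|\sum_{i=1}^n\X_i\Bigr\|
\le C\Bigl(v\sqrt{n\xx}+K\xx\,\max\{1,\ln(K/v)\}^{1/\alpha}\Bigr).
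\]
\end{proposition}

In 2024, Alexey Kroshnin and Alexandra Suvorikova \cite{KS} treated
supermartingales, one-sided conditions and all $\alpha>0$, with explicit
constants and an additional sub-Poisson regime. Their result is
Theorem~\ref{thm:main} below.

\paragraph{Other results.}
More recently, Shen and Lv \cite{ShenLv} studied variance-sensitive
$\psi_\alpha$ bounds for $\alpha\ge1$, with unspecified constants, and
Martinez-Taboada and Ramdas \cite{MR} studied bounds in terms of the intrinsic
dimension. We know of no proof of Theorem~\ref{thm:main} other than the one in
\cite{KS}.

\subsection{Contribution of the current study}

Throughout, $\X_1,\dots,\X_n\in\Herm(d)$ are supermartingale differences for a
filtration $(\F_i)_{i=0}^n$ with $\F_0$ trivial. That is, they are adapted and
integrable, and $\E_{i-1}\X_i\psd0$, where
$\E_{i-1}=\E[\,\cdot\,|\F_{i-1}]$. We write $\Sm_k=\X_1+\dots+\X_k$.

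\paragraph{A simpler proof.}
Let $\phi(t)=e^t-1-t$. The Chernoff method reduces the theorem to an upper bound
on $\W(\lambda)=\sum_i\E_{i-1}\phi(\lambda\X_i)$, after a truncation if
$\alpha<1$. The sharp term $\sigma\sqrt{2\xx}$ requires a bound asymptotic to
$\sigma^2\lambda^2/2$ as $\lambda\to0$. Keeping this precision while estimating
the tails accounts for much of the work in \cite{KS}.

We give up this precision and prove only
\[
\W(\lambda)\psd\frac{2\sigma^2}{y^2}\,e^{\lambda y}\,\Id
\]
for suitable $y$ and $\lambda$. This bound does not even vanish at $\lambda=0$,
but it suffices in the Bennett regime. In the Bernstein regime we use it at the
single point $\lambda=4/y$. The behavior near zero is then recovered from the
variance, by the log-convexity of $\phi(t)/t^2$.

\subsection*{Organization of the paper}

Section~\ref{sec:main} states the theorem and compares the two proofs.
Section~\ref{sec:proofs} contains the complete argument. The effective-rank
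results of \cite{KS} are not considered here.

\subsection*{Accepted notations}

\textbf{\textit{Spaces and sets.}} $\Herm(d)$ stands for the $d\times d$
Hermitian matrices, $\psd$ for the semidefinite order, and $[n]$ for
$\{1,\dots,n\}$.

\textbf{\textit{Norms.}} For a random variable $\xi\ge0$, let
$\|\xi\|_{\psi_\alpha}=\inf\{u>0:\E e^{(\xi/u)^\alpha}\le2\}$. As in \cite{KS},
$u=\|\xi\,|\,\F_{i-1}\|_{\psi_\alpha}$ is the same quantity for the conditional
law of $\xi$. It is $\F_{i-1}$-measurable, and almost surely
\begin{equation}\label{eq:orlicz}
\E_{i-1}e^{(\xi/u)^\alpha}\le2\ \text{ on }\{0<u<\infty\},
\qquad \xi=0\ \text{ on }\{u=0\}.
\end{equation}

\textbf{\textit{Functions.}} We put $t_+=\max\{t,0\}$ and
$\logg t=\max\{\ln t,1\}$, and write $\ind[\cdot]$ for an indicator. Scalar
functions act on $\Herm(d)$ through eigenvalues, so $f\le g$ on the spectrum of
$\X$ implies $f(\X)\psd g(\X)$. Taylor's formula gives
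\begin{equation}\label{eq:taylor}
\phi(t)=t^2\int_0^1(1-u)e^{ut}\,du,\qquad t\in\R.
\end{equation}
In particular, $\phi\ge0$ and $\phi(t)/t^2$ is increasing.

\section{Main results}\label{sec:main}

\subsection{Bernstein- and Bennett-type bounds}

\begin{theorem}[Theorem 2.1 in \cite{KS}]\label{thm:main}
Let $\alpha,\sigma,\xx>0$ and $U\ge K>0$. For supermartingale differences
$\X_1,\dots,\X_n\in\Herm(d)$, put $\Sg_i=\E_{i-1}\X_i^2$,
$U_i=\|\lmax(\X_i)_+\,|\,\F_{i-1}\|_{\psi_\alpha}$, and
\[
E=\Bigl\{\lmax\Bigl(\sum_{i=1}^n\Sg_i\Bigr)\le\sigma^2,\quad
\sum_{i=1}^nU_i^2\le U^2,\quad \max_{i\in[n]}U_i\le K\Bigr\}.
\]
With $\beta=\min\{\alpha,1\}$, define
\[
z=\Bigl[\frac4\beta\ln\frac e\beta+4\Bigl(\ln\frac U\sigma\Bigr)_+\Bigr]^{1/\alpha},
\qquad
m=\min\Bigl\{2\alpha z^\alpha,\ \logg\Bigl(\frac{K^2z^2}{\sigma^2}\,\xx\Bigr)\Bigr\}.
\]
Let $R=0$ for $\alpha\ge1$, and
\[
R=\frac{3K}\alpha\,\xx\Bigl(2\xx+2\ln\frac{4U}K
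+\frac4\alpha\ln\frac4{\alpha e}\Bigr)^{\frac{1-\alpha}\alpha}
\qquad\text{for }\alpha<1.
\]
Then, with probability at least $\P(E)-de^{-\xx}-e^{-\xx}\ind[\alpha<1]$, both of
the following hold:
\begin{align}
\max_{k\in[n]}\lmax(\Sm_k)&\le\sigma\sqrt{2\xx}+\frac{4Kz\xx}{m}+R,
\tag{Ben}\label{ben}\\
\max_{k\in[n]}\lmax(\Sm_k)&\le\sigma\sqrt{2\xx}+\frac34Kz\xx+R.
\tag{Ber}\label{ber}
\end{align}
\end{theorem}

For $\alpha\ge1$ our formula for $z$ equals $(4\logg(eU/\sigma))^{1/\alpha}$, the
expression used in \cite{KS}.

\begin{remark}\label{rem:stronger}
Let $D=0$ for $\alpha\ge1$, and
$D=\frac1\alpha\bigl(\xx+\ln(2U^2/K^2)\bigr)^{(1-\alpha)/\alpha}$ for $\alpha<1$.
We prove that, with the probability stated in the theorem,
\begin{equation}\label{eq:goal}
\max_{k\in[n]}\lmax(\Sm_k)\le\sigma\sqrt{2\xx}
+K\xx\max\Bigl\{z\min\Bigl\{\frac34,\frac4m\Bigr\},\ 3D\Bigr\}.
\end{equation}
For $\alpha<1$ we have $\ln\frac4{\alpha e}>0$ and $2U^2/K^2\le(4U/K)^2$. Hence
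$3K\xx D\le R$ for all $\alpha$, and \eqref{eq:goal} implies both \eqref{ben} and
\eqref{ber}.
\end{remark}

\subsection{Comparison with the original proof}

\paragraph{What is kept.}
Proposition~\ref{prop:chernoff} is the Freedman--Tropp method, on which \cite{KS}
also builds. Splitting the moment-generating function at a logarithmic level is
an idea of Koltchinskii \cite{Koltchinskii}. From \cite{KS} we take the level
$z$, the spectral truncation for $\alpha<1$, and the idea of summing tail terms
with weights $U_i^2$. The numerical bound in Lemma~\ref{lem:z} also appears
there, and we reprove it. Lemma~\ref{lem:interp} is a linearized form of
H\"older's inequality. The last choice of $\lambda$ in the Bernstein regime is
the standard one for sub-gamma variables \cite[Section~2.4]{BLM}.

\paragraph{What is removed.}
The proof in \cite{KS} uses ten auxiliary lemmas. It studies the monotonicity of
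$(\phi(\lambda t)-\lambda^2t^2/2)e^{-t^\alpha}$ through the function
$t\phi(t)/(\phi(t)-t^2/2)$, whose convexity is checked by differentiating a
further function six times. It then inverts a constrained Legendre transform of
$\phi$ and estimates $h^{-1}$. All these steps disappear here. We use three short
lemmas and two explicit values of $\lambda$.

\paragraph{Constants.}
In two places, the estimates displayed in the proof in \cite{KS} are slightly
weaker than the statement. They have $4\ln(2U/K)$ in place of $2\ln(4U/K)$ in
$R$. For large $\xx$, they have $3Kz\xx/(\alpha z^\alpha)$ in place of
$2Kz\xx/(\alpha z^\alpha)$ in \eqref{ben}. The argument below establishes the
stated constants.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary statements}

We use three classical facts.
\begin{itemize}
\item For $\mathbf H\in\Herm(d)$, the map
$\mathbf A\mapsto\tr\exp(\mathbf H+\ln\mathbf A)$ is concave on positive-definite
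matrices \cite[Theorem~6]{Lieb}.
\item The maps $\ln$ and $\tr\exp$ are monotone for $\psd$ (see \cite{Bhatia}).
\item A non-negative supermartingale satisfies $\P(\max_kM_k\ge t)\le\E M_0/t$
for $t>0$ (Ville's inequality).
\end{itemize}
They give the following form of \cite[Theorem~2.3]{Tropp}.

\begin{proposition}\label{prop:chernoff}
Let $\Y_1,\dots,\Y_n\in\Herm(d)$ be supermartingale differences and
$\lambda,w,\xx>0$. If $\sum_i\E_{i-1}\phi(\lambda\Y_i)\psd w\Id$ a.s., then with
probability at least $1-de^{-\xx}$
\[
\max_{k\in[n]}\lmax\Bigl(\sum_{i\le k}\Y_i\Bigr)\le\frac{\xx+w}\lambda.
\]
\end{proposition}

\begin{proof}
Put $\V_i=\E_{i-1}\phi(\lambda\Y_i)\succcurlyeq0$ and
$M_k=\tr\exp\sum_{i\le k}(\lambda\Y_i-\V_i)$, so that $M_0=d$. Since
$\E_{k-1}\Y_k\psd0$, we have $\E_{k-1}e^{\lambda\Y_k}\psd\Id+\V_k\psd e^{\V_k}$.
The matrix $\mathbf H=\sum_{i<k}(\lambda\Y_i-\V_i)-\V_k$ is
$\F_{k-1}$-measurable, so Jensen's inequality and monotonicity give
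\[
\E_{k-1}M_k\le\tr\exp\bigl(\mathbf H+\ln\E_{k-1}e^{\lambda\Y_k}\bigr)
\le\tr\exp(\mathbf H+\V_k)=M_{k-1}.
\]
Thus $\max_kM_k<e^{\xx}$ with probability at least $1-de^{-\xx}$. It remains to
note that $\ln M_k\ge\lambda\,\lmax(\sum_{i\le k}\Y_i)-w$.
\end{proof}

The next lemma collects what we need to know about $z$.

\begin{lemma}\label{lem:z}
We have $\alpha z^\alpha\ge4$. The function $q(v)=v^2e^{-v^\alpha}$ decreases on
$[z,\infty)$, and $2U^2q(z)\le\sigma^2$.
\end{lemma}

\begin{proof}
Let $L=z^\alpha$. Then $\alpha L\ge\beta L\ge4$, so
$(\ln q)'(v)=(2-\alpha v^\alpha)/v<0$ for $v\ge z$. The inequality $\ln t\le t-1$
at $t=\beta L/4$ gives $0<\ln L\le\frac{\beta L}4+\ln\frac4{e\beta}$. Therefore
\[
\ln q(z)\le\frac2\beta\ln L-L\le\frac2\beta\ln\frac4{e\beta}-\frac L2
\le\frac2\beta\ln\frac4{e^2}-2\ln\frac U\sigma.
\]
Finally, $(4/e^2)^{2/\beta}\le16/e^4<1/2$.
\end{proof}

The following inequality interpolates between the variance and one exponential
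moment.

\begin{lemma}\label{lem:interp}
For $t\in\R$ and $r\in[0,1]$,
\[
\phi(rt)\le r^2e^{3r}\Bigl((1-r)\frac{t^2}2+re^{-3}\phi(t)\Bigr).
\]
\end{lemma}

\begin{proof}
By convexity, $e^{rut}=e^{3r}e^{r(ut-3)}\le e^{3r}(1-r+re^{ut-3})$. Multiply by
$r^2t^2(1-u)$, integrate over $u\in[0,1]$, and use \eqref{eq:taylor}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Reduction.}
Dividing $\X_i,\sigma,U,K$ by $K$ does not change $z$, $m$ or $D$, so we assume
$K=1$. We may also assume $\P(E)=1$. Indeed, let $G_k\in\F_{k-1}$ be defined like
$E$, with $k$ in place of $n$. These events decrease to $G_n=E$. The
supermartingale differences $\X_i\ind[G_i]$ have parameters $\Sg_i\ind[G_i]$ and
$U_i\ind[G_i]$, so they satisfy the three conditions defining $E$ almost surely.
They coincide with $\X_i$ on $E$, so returning to $\X_i$ costs at most $1-\P(E)$
in probability.

\paragraph{Truncation.}
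Put $\tau=\infty$ for $\alpha\ge1$, and
$\tau=\max\{z,(\xx+\ln(2U^2))^{1/\alpha}\}$ for $\alpha<1$. Let $\Y_i$ be obtained
from $\X_i$ by replacing each eigenvalue $s$ with $\min\{s,\tau\}$. Then
$\Y_i\psd\X_i$ and $\Y_i^2\psd\X_i^2$. So the $\Y_i$ are supermartingale
differences with $\sum_i\E_{i-1}\Y_i^2\psd\sigma^2\Id$. Define
\[
\W(\lambda)=\sum_{i=1}^n\E_{i-1}\phi(\lambda\Y_i),
\qquad
\lambda_0=\inf_{z\le v\le\tau}\alpha v^{\alpha-1}.
\]
The infimum is attained at $z$ if $\alpha\ge1$ and at $\tau$ if $\alpha<1$. In
both cases
\begin{equation}\label{eq:lambda0}
\frac1{\lambda_0}=\max\Bigl\{\frac z{\alpha z^\alpha},\,D\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:crude}
We have $\P(\exists i:\Y_i\ne\X_i)\le e^{-\xx}\ind[\alpha<1]$. Moreover, for
$0<\lambda\le\lambda_0$ and $y\ge z$,
\begin{equation}\label{eq:crude}
\W(\lambda)\psd\frac{2\sigma^2}{y^2}\,e^{\lambda y}\,\Id\quad\text{a.s.}
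\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i=\lmax(\X_i)_+$ and $\eta_i=e^{\xi_i^\alpha}\ind[\xi_i>z]$. If
$\xi_i>z$ and $0<U_i\le1$, then $q(\xi_i/U_i)\le q(\xi_i)$ by Lemma~\ref{lem:z},
which reads $\eta_i\le U_i^2e^{(\xi_i/U_i)^\alpha}$. By \eqref{eq:orlicz}, it
follows that $\E_{i-1}\eta_i\le2U_i^2$, and so
\begin{equation}\label{eq:eta}
\sum_{i=1}^n\E_{i-1}\eta_i\le2U^2.
\end{equation}
The first claim is trivial for $\alpha\ge1$. For $\alpha<1$ it follows from
Markov's inequality:
\[
\P(\exists i:\xi_i>\tau)\le e^{-\tau^\alpha}\sum_i\E\eta_i
\le2U^2e^{-\tau^\alpha}\le e^{-\xx}.
\]

Now let $s$ be an eigenvalue of $\X_i$ and $t=\min\{s,\tau\}$. If $t\le y$, the
monotonicity of $\phi(u)/u^2$ gives
\[
\phi(\lambda t)\le\frac{\phi(\lambda y)}{y^2}\,t^2\le\frac{e^{\lambda y}}{y^2}\,s^2.
\]
If $t>y$, then $\lambda\le\alpha v^{\alpha-1}$ for all $v\in[y,t]$, whence
$\lambda(t-y)\le t^\alpha-y^\alpha$. Since also $z<t\le\xi_i$,
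\[
\phi(\lambda t)\le e^{\lambda t}\le e^{\lambda y}e^{-y^\alpha}\eta_i
=\frac{e^{\lambda y}}{y^2}\,q(y)\eta_i\le\frac{e^{\lambda y}}{y^2}\,q(z)\eta_i.
\]
The two cases together show that
$\phi(\lambda\Y_i)\psd y^{-2}e^{\lambda y}\bigl(\X_i^2+q(z)\eta_i\Id\bigr)$. Take
conditional expectations and sum over $i$. Then \eqref{eq:eta} and
$2U^2q(z)\le\sigma^2$ give \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\W(\lambda)\psd w\Id$ a.s. By Proposition~\ref{prop:chernoff} and
the first claim of Lemma~\ref{lem:crude}, we have
$\max_k\lmax(\Sm_k)\le(\xx+w)/\lambda$ with probability at least
$1-de^{-\xx}-e^{-\xx}\ind[\alpha<1]$. It remains to choose $\lambda$ and $w$ so
that $(\xx+w)/\lambda$ is at most the right-hand side of \eqref{eq:goal}.

\medskip\noindent\textbf{Bennett regime: $m>16/3$.}
Here $\min\{3/4,4/m\}=4/m$. Take $1/\lambda=\max\{2z/m,D\}$. Since
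$m\le2\alpha z^\alpha$, \eqref{eq:lambda0} shows that $\lambda\le\lambda_0$.
Since $m>1$, the definition of $m$ gives $\sigma^2/z^2\le\xx e^{-m}$. As
$\lambda z\le m/2$, the bound \eqref{eq:crude} with $y=z$ yields
\[
\W(\lambda)\psd2\xx e^{-m/2}\,\Id\psd\xx\,\Id.
\]
With $w=\xx$ we get $(\xx+w)/\lambda=\xx\max\{4z/m,2D\}$, as required.

\medskip\noindent\textbf{Bernstein regime: $m\le16/3$.}
Here $\min\{3/4,4/m\}=3/4$. Take $y=\max\{z,4D\}$ and $\mu=4/y$. Since
$\alpha z^\alpha\ge4$, \eqref{eq:lambda0} shows that $\mu\le\lambda_0$. By
\eqref{eq:crude} and $e<4$,
\[
\W(\mu)\psd\frac{e^4}8\,\sigma^2\mu^2\,\Id\psd e^3\,\frac{\sigma^2\mu^2}2\,\Id.
\]
Apply Lemma~\ref{lem:interp} to the matrices $\mu\Y_i$, take conditional
expectations and sum. For $r\in[0,1]$ this gives
\[
\W(r\mu)\psd r^2e^{3r}\Bigl((1-r)\frac{\sigma^2\mu^2}2\,\Id+re^{-3}\W(\mu)\Bigr)
\psd e^{3r}\,\frac{\sigma^2(r\mu)^2}2\,\Id.
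\]
Put $c=3/\mu=\max\{3z/4,3D\}$. For $0<\lambda<1/c$, take $r=\lambda/\mu<1/3$.
Then $e^{3r}=e^{c\lambda}\le(1-c\lambda)^{-1}$, so $\W(\lambda)\psd w\Id$ with
$w=\sigma^2\lambda^2/(2(1-c\lambda))$. The choice
$1/\lambda=c+\sigma/\sqrt{2\xx}$ gives
\[
\frac{\xx+w}\lambda=\frac{\xx}\lambda+\frac{\sigma^2}{2(1/\lambda-c)}
=\sigma\sqrt{2\xx}+c\xx.
\]
This proves \eqref{eq:goal}, and the theorem follows by
Remark~\ref{rem:stronger}.
\end{proof}

\end{document}
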